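# The Solomon–Mackey calculus is complete: all natural operations on graded bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg proved a Solomon–Mackey composition formula for a family of natural endomorphisms $p_{\alpha,\sigma}$ of graded bialgebras. He conjectured that in the connected case they give all natural endomorphisms, at least over a field of characteristic $0$. We determine all natural linear maps $H^{\otimes r}\to H^{\otimes s}$, together with their composition law. We do this over every commutative ring, for connected graded, graded, and ungraded bialgebras. This proves the conjecture. In positive degree, linearity of a natural degree-preserving map is automatic. Without connectedness there are natural operations that are not finite combinations of the structure maps. Over a field we classify them by polynomial identities of matrices. Finally, in the connected case in characteristic $0$, the radical of the algebra of natural endomorphisms of $H_n$ has nilpotency index exactly $2n-1$ for $n\ge3$.

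## 1. Introduction

Throughout, $\mathbf k$ is a nonzero commutative ring. Gradings are by $\mathbb N$ and carry no signs. We write $p_n$ for the projection onto degree $n$, and $\Delta^{[k]}:H\to H^{\otimes k}$ for the iterated coproduct, with $\Delta^{[0]}=\epsilon$. For $\mathbf a\in\mathbb N^r$ we put $H_{\mathbf a}=H_{a_1}\otimes\dots\otimes H_{a_r}$ and $|\mathbf a|=\sum a_i$.

### 1.1 Previous results

For $\alpha\in\mathbb N^k$ and $\sigma\in\mathfrak S_k$, define, in Sweedler notation,
$$p_{\alpha,\sigma}(x)=\sum p_{\alpha_1}(x_{(\sigma 1)})\cdots p_{\alpha_k}(x_{(\sigma k)}).$$
Grinberg's main theorem [G, Theorem 1.19] states that on every graded bialgebra
$$p_{\alpha,\sigma}\circ p_{\beta,\tau}=\sum_\gamma p_{\gamma,\tau[\sigma]}.\tag{1}$$
Here $\gamma$ runs over the $k\times\ell$ matrices over $\mathbb N$ with row sums $\alpha$ and column sums $\beta$, read row by row. The permutation $\tau[\sigma]$ sends $\ell(i-1)+j$ to $k(\tau(j)-1)+\sigma(i)$. Grinberg also proves that the $p_{\alpha,\sigma}$ are linearly independent as natural maps.

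Formula (1) extends Patras's theorem for commutative or cocommutative bialgebras [Pa], which extends Solomon's Mackey formula in type A [So]. In the ungraded case, Pirashvili [Pi] described all composites of structure maps, in all arities. Kapranov and Schechtman [KS] presented the composites for connected graded braided bialgebras using contingency matrices.

These results concern operations built from the structure maps. They do not say whether other natural operations exist. For algebras over an operad, that question can be studied using free algebras [DHL], but there is no free bialgebra on a module. Grinberg conjectures that the $p_{\alpha,\sigma}$ give all natural graded endomorphisms of connected graded bialgebras, at least over a field of characteristic $0$ [G, Question 1.41]. He also asks about non-graded maps and non-connected bialgebras [G, §1.11], and about maps with several inputs and outputs [G, Question 3.1]. To my knowledge these questions have remained open.

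### 1.2 Diagrams

We treat three cases at once. Each has a set $W$ of allowed weights.

| Case | Objects | $W$ |
|---|---|---|
| (C) | connected graded bialgebras | $\{1,2,\dots\}$ |
| (G) | graded bialgebras | $\mathbb N$ |
| (U) | ungraded bialgebras, placed in degree $0$ | $\{0\}$ |

Let $\mathcal B$ be one of these categories, or its full subcategory of objects that are projective over $\mathbf k$. An **operation of arity $(r,s)$** is a linear map $H^{\otimes r}\to H^{\otimes s}$ that is natural in $H\in\mathcal B$. It is not assumed to be graded.

A **diagram** $D$ of arity $(r,s)$ consists of:

- a finite set $E$ of *strands*, with weights $w:E\to W$;
- ordered *input lists* $I_1,\dots,I_r$, which together contain each strand exactly once;
- ordered *output lists* $O_1,\dots,O_s$, with the same property.

Lists may be empty. Diagrams are taken up to isomorphism, and they have no nontrivial automorphisms. Put $|D|=|E|$.

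A **shape** is a tuple of finite lists of elements of $W$. Its **degree** is the tuple of the sums of these lists. Reading the weights along the input or output lists gives the **in-shape** or **out-shape** of $D$. The degree of $D$ is the degree of its in-shape.

The operation $p_D$ is defined in three steps.

1. Apply $\Delta^{[|I_i|]}$ to the $i$-th input, and label the resulting factors by the strands of $I_i$, in order.
2. Apply $p_{w(e)}$ to the factor labelled $e$.
3. Form the $j$-th output by multiplying the factors listed in $O_j$, in order.

For example, $p_{\alpha,\sigma}$ has strands $1,\dots,k$. Strand $e$ has weight $\alpha_e$, output position $e$ and input position $\sigma(e)$.

A **series** is an arbitrary formal sum $\lambda=\sum_D\lambda_DD$ of diagrams of one arity, with $\lambda_D\in\mathbf k$. Put
$$p_{\lambda,l}=\sum_{|D|=l}\lambda_Dp_D.$$
On $H_{\mathbf a}$ only diagrams of degree $\mathbf a$ contribute, so this sum is finite there. We say that $\lambda$ **converges** if, for every $H\in\mathcal B$ and $x\in H^{\otimes r}$, we have $p_{\lambda,l}(x)=0$ for all large $l$. In that case $p_\lambda=\sum_lp_{\lambda,l}$ is an operation.

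Now let $D$ have arity $(r,s)$, and let $D'=(E',w',I',O')$ have arity $(s,t)$. A **table** is a function
$$\gamma:\bigsqcup_{j=1}^s I'_j\times O_j\longrightarrow\mathbb N$$
such that each row $e'\in E'$ has sum $w'(e')$ and each column $e\in E$ has sum $w(e)$. The diagram $D'\circ_\gamma D$ has the cells $(e',e)$ as strands, with weights $\gamma$. Its lists are obtained as follows.

- In the input lists of $D$, replace each $e\in O_j$ by its column, ordered by $I'_j$.
- In the output lists of $D'$, replace each $e'\in I'_j$ by its row, ordered by $O_j$.

In case (C), we then delete the strands of weight $0$.

### 1.3 New results

**Theorem A.** *The following hold over every $\mathbf k$, in all three cases and all arities.*

1. *The map $\lambda\mapsto p_\lambda$ is a bijection from convergent series to operations. In case (C), every series converges.*
2. *We have*
$$p_{D'}\circ p_D=\sum_{\gamma\ \mathrm{table}}p_{D'\circ_\gamma D}.\tag{2}$$
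*For convergent series $\lambda',\lambda$, the coefficient of $D''$ in the series of $p_{\lambda'}\circ p_\lambda$ is*
$$\sum_{l',l}\Big(\sum_{|D'|=l',\,|D|=l}\lambda'_{D'}\lambda_D\,\#\{\gamma:D'\circ_\gamma D=D''\}\Big).\tag{3}$$
*Each inner sum has finitely many nonzero terms, and only finitely many inner sums are nonzero.*

For $r=s=t=1$, formula (2) is (1). In case (U) it is Pirashvili's composition law. This common generalization is straightforward. The main new point is surjectivity in part 1, which shows that (2) and (3) compose *all* natural operations.

A tensor product of operations $p_D$ is given by the disjoint union of their diagrams. Theorem A therefore reduces any identity between composites of structure maps, in a fixed degree, to a finite comparison of coefficients. This answers [G, Question 3.1]. Case (C) with $r=s=1$ proves Grinberg's conjecture:

**Corollary B.** *Over every commutative ring, every natural linear endomorphism of connected graded Hopf algebras is graded. It is a unique, possibly infinite, linear combination of the $p_{\alpha,\sigma}$ with all $\alpha_i>0$. In particular, the algebra $\mathcal N_n$ of natural linear endomorphisms of $H_n$ is Grinberg's algebra $\operatorname{PNSym}^{(2)}_n$.*

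The next theorem determines which series converge without connectedness. Let $\tau$ be an out-shape with $l$ entries. Number the strands of each diagram of out-shape $\tau$ by $1,\dots,l$, in their order along $O_1,\dots,O_s$. For a list $I$ of strands, let $X_I$ be the ordered product of the noncommuting variables $X_e$, $e\in I$. Define
$$f_{\mathbf a,\tau}(X_1,\dots,X_l)=\sum_D\lambda_D\,X_{I_1}\otimes\dots\otimes X_{I_r},$$
where $D$ runs over the diagrams of degree $\mathbf a$ and out-shape $\tau$. This is a tensor polynomial in the sense of [HP].

**Theorem C.** *Let $\mathcal B$ consist of the $\mathbf k$-projective objects in case (G) or (U). Over a field, these are all objects. A series $\lambda$ converges if and only if the following holds: for every $\mathbf a$ and $d$, the polynomial $f_{\mathbf a,\tau}$ vanishes identically on $M_d(\mathbf k)$ whenever $\tau$ has sufficiently many entries.*

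For example, a multilinear alternating polynomial in more than $d^2$ variables vanishes on $M_d(\mathbf k)$. So over a field, for arbitrary scalars $c_l$,
$$x\longmapsto\sum_{l\ge0}c_l\sum_{\sigma\in\mathfrak S_l}\operatorname{sgn}(\sigma)\,x_{(\sigma1)}\cdots x_{(\sigma l)}$$
is a natural endomorphism of all bialgebras. If infinitely many $c_l$ are nonzero, Theorem A shows that it is not a finite linear combination of composites of structure maps. Thus the linear span of Pirashvili's PROP does not contain all natural operations. An analogous phenomenon is known for noncommutative functions [KV, Chapter 6].

In positive degree, linearity need not be assumed.

**Theorem D.** *Let $|\mathbf a|>0$. Every natural map of sets $\theta:H_{\mathbf a}\to H^{\otimes s}$ is a pointwise finite sum $\sum_l\theta_l$, where $\theta_l$ is a finite linear combination of maps $x\mapsto p_D(x^{\otimes k})$ with $k\ge0$ and $|D|=l$. If $\theta$ takes values in total degree $|\mathbf a|$, then $\theta$ is linear.*

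Finally, consider case (C) and $n\ge1$. Let $\mathcal R_n\subseteq\mathcal N_n$ be spanned by the differences $p_D-p_{\tilde D}$, where $D$ and $\tilde D$ have the same multiset of weights. For $i,j\ge1$, let $k(i,j)$ be the nilpotency index of $p_i\star p_j-p_j\star p_i$ under composition, where $\star$ is convolution. Grinberg asks for $k(i,j)$ [G, Question 3.2]. By computer he finds $k(1,j)=2j+1$ for $2\le j\le6$, and $k(2,3)=k(2,4)=9$.

**Theorem E.**

1. *Every product of $2n-1$ elements of $\mathcal R_n$ is zero.*
2. *We have $k(i,j)\le2(i+j)-1$. If $\gcd(i,j)>1$, then $k(i,j)\le2(i+j)-3$.*
3. *Over a field of characteristic $0$, we have $k(1,j)=2j+1$ for all $j\ge2$. Moreover $\mathcal R_n$ is the Jacobson radical of $\mathcal N_n$, and its nilpotency index is exactly $2n-1$ for $n\ge3$.*

All the computed values above attain the bounds in part 2. I do not prove equality for general $i\neq j$. I also do not know whether the condition in Theorem C is sufficient for non-projective bialgebras. Theorems A and D have no such restriction.

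## 2. Proof of formula (2)

Apply the iterated coproducts of $D$ to a pure input tensor. Write $y_e$ for the factor labelled $e$, suppressing Sweedler sums. The $j$-th output of $p_D$ is $\prod_{e\in O_j}p_{w(e)}y_e$.

For $e\in O_j$, write $\Delta^{[|I'_j|]}y_e=\bigotimes_{e'\in I'_j}y_{e',e}$. The map $\Delta^{[|I'_j|]}$ is a graded algebra morphism, also when $I'_j$ is empty. It therefore sends the $j$-th output to
$$\sum_\gamma\ \bigotimes_{e'\in I'_j}\ \prod_{e\in O_j}p_{\gamma(e',e)}\,y_{e',e},$$
where $\gamma:I'_j\times O_j\to\mathbb N$ runs over the functions with column sums $w$.

The factor indexed by $e'$ is homogeneous, and its degree is the sum of row $e'$. Hence the projections $p_{w'(e')}$ retain exactly the terms with row sums $w'$.

By coassociativity, the $y_{e',e}$ are the factors of iterated coproducts of the inputs, in the order of the input lists of $D'\circ_\gamma D$. By associativity, they are finally multiplied in the order of its output lists. In case (C) we have $p_0(y)=\epsilon(y)1$, so strands of weight $0$ may be deleted by the unit and counit axioms. This proves (2). ∎

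## 3. A natural map is determined by its symbol

Let $\mathcal V$ be the category of graded modules with degrees in $W$. Let $\mathcal C$ be the category of connected graded, graded, or ungraded coalgebras, according to the case. If the objects of $\mathcal B$ are required to be projective, require the same in $\mathcal V$ and $\mathcal C$. All constructions below preserve projectivity.

### 3.1 Two standard constructions

For $C\in\mathcal C$, put $C^+=\bigoplus_{n>0}C_n$ in case (C), and $C^+=C$ otherwise. Let $F(C)$ be the tensor algebra $T(C^+)$. Let $\iota:C\to F(C)$ be the inclusion of $C^+$, extended in case (C) by $c\mapsto\epsilon(c)1$ on $C_0$.

There is a unique bialgebra structure on $F(C)$ for which $\iota$ is a coalgebra morphism. It is obtained by extending $(\iota\otimes\iota)\Delta$ and $\epsilon$ multiplicatively from $C^+$. This gives a functor $F:\mathcal C\to\mathcal B$. For $H\in\mathcal B$, multiplication gives a morphism $\mu:F(H)\to H$ in $\mathcal B$ with $\mu\iota=\mathrm{id}$.

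For $V\in\mathcal V$, let $Q(V)=\bigoplus_{k\ge0}V^{\otimes k}$ with the deconcatenation coproduct. It is an object of $\mathcal C$. Let $\mathrm{pr}:Q(V)\to V$ be the projection.

Call a graded linear map $\pi:C\to V$ **locally nilpotent** if, for each $c\in C$, we have $\pi^{\otimes k}\Delta^{[k]}c=0$ for all large $k$. In that case
$$\hat\pi=\sum_{k\ge0}\pi^{\otimes k}\Delta^{[k]}:C\to Q(V)$$
is a coalgebra morphism, by coassociativity, and $\mathrm{pr}\circ\hat\pi=\pi$.

### 3.2 Rigidity

A general coalgebra does not embed in any $Q(V)$. The following key lemma shows that the $Q(V)$ nevertheless detect all natural maps. It rests on the fact that a sum of two square-zero matrices can have eigenvalue $1$.

**Lemma 1.** *Let $\phi_C:C_{\mathbf a}\to(C^+)^{\otimes l}$ be maps of sets, natural in $C\in\mathcal C$. If $\mathrm{pr}^{\otimes l}\circ\phi_{Q(V)}=0$ for all $V\in\mathcal V$, then $\phi=0$.*

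*Proof.* For every locally nilpotent $\pi:C\to V$, naturality gives
$$\pi^{\otimes l}\circ\phi_C=\mathrm{pr}^{\otimes l}\circ\phi_{Q(V)}\circ\hat\pi^{\otimes r}=0.\tag{4}$$
In case (C), the projection $C\to C^+$ is locally nilpotent, and we are done.

In cases (G) and (U), fix $C$. Consider families $(A_e,h_e)_{1\le e\le l}$, where $A_e$ is a unital algebra that is free of finite rank over $\mathbf k$, and $h_e\in A_e$. Place the dual coalgebras $A_e^*$ in degree $0$, and put
$$C_A=C\otimes A_1^*\otimes\dots\otimes A_l^*.$$
Define $\pi_e^A:C_A\to C$ by
$$\pi^A_e(c\otimes\xi_1\otimes\dots\otimes\xi_l)=\xi_e(h_e)\prod_{e'\ne e}\xi_{e'}(1)\cdot c.$$
Call the family **null** if $(\pi^A_1\otimes\dots\otimes\pi^A_l)\circ\phi_{C_A}=0$. We must show that the constant family $(\mathbf k,1)$ is null.

*Step 1: change of algebras.* Let $\psi_e:A_e\to B_e$ be unital algebra morphisms, and consider the family $(B_e,\psi_e(h_e))$. The map $\Psi=\mathrm{id}\otimes\psi_1^*\otimes\dots\otimes\psi_l^*$ is a coalgebra morphism $C_B\to C_A$, and $\pi_e^B=\pi_e^A\Psi$. By naturality,
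$$\Big(\bigotimes_e\pi_e^B\Big)\circ\phi_{C_B}=\Big(\bigotimes_e\pi_e^A\Big)\circ\phi_{C_A}\circ\Psi^{\otimes r}.$$
So if the $A$-family is null, then the $B$-family is null. The converse holds when each $\psi_e$ is split injective as a module map, because $\Psi^{\otimes r}$ then maps $(C_B)_{\mathbf a}$ onto $(C_A)_{\mathbf a}$.

*Step 2: a family with all $h_e^2=0$ is null.* The map $(\pi^A_{e_1}\otimes\dots\otimes\pi^A_{e_k})\Delta^{[k]}$ sends $c\otimes\xi_1\otimes\dots\otimes\xi_l$ to
$$\prod_e\xi_e(h_e^{n_e})\cdot\Delta^{[k]}c,$$
where $n_e$ counts the occurrences of $e$ among $e_1,\dots,e_k$. If $k>l$, some $n_e$ is at least $2$, so this is zero. Therefore $\pi=(\pi^A_1,\dots,\pi^A_l):C_A\to C^{\oplus l}$ is locally nilpotent. Apply (4) to $\pi$ and take the component indexed by $(1,\dots,l)$.

*Step 3: matrices.* Let $\nu=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and take every $A_e$ to be $M_2(\mathbf k)$. By Step 2, each of the $2^l$ families with $h_e\in\{\nu,\nu^T\}$ is null. These families have the same coalgebra $C_A$, and $\pi_e^A$ is linear in $h_e$. Adding the $2^l$ equations shows that the constant family $(M_2(\mathbf k),\nu+\nu^T)$ is null.

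The algebra morphism
$$\mathbf k[z]/(z^2-1)\to M_2(\mathbf k),\qquad z\mapsto\nu+\nu^T,$$
is split injective as a module map. By Step 1, the constant family $(\mathbf k[z]/(z^2-1),z)$ is null. Applying Step 1 to the morphism $z\mapsto1$ shows that $(\mathbf k,1)$ is null. ∎

### 3.3 The symbol

Let $\theta:H_{\mathbf a}\to H^{\otimes s}$ be a natural map of sets. Its **symbol** is
$$\operatorname{sym}\theta=T(\mathrm{pr})^{\otimes s}\circ\theta_{F(Q(V))}\circ\iota^{\otimes r}:\ Q(V)_{\mathbf a}\longrightarrow T(V)^{\otimes s}.$$
Here $T(\mathrm{pr}):F(Q(V))\to T(V)$ is the algebra morphism induced by $\mathrm{pr}$. The symbol is natural in $V$.

For any module $U$, let $\operatorname{len}_l$ be the projection of $T(U)^{\otimes s}$ onto total tensor length $l$. Its image is a finite direct sum of copies of $U^{\otimes l}$. Say that $\theta$ **has length $l$** if $\theta_{F(C)}\circ\iota^{\otimes r}$ takes values in the image of $\operatorname{len}_l$ for every $C$.

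**Proposition 2.** *Let $\theta,\theta_0,\theta_1,\dots$ be natural maps of sets $H_{\mathbf a}\to H^{\otimes s}$. Suppose that $\theta_l$ has length $l$ and that $\operatorname{sym}\theta_l=\operatorname{len}_l\circ\operatorname{sym}\theta$ for all $l$. Then $\theta(x)=\sum_l\theta_l(x)$ for every $x$, with finitely many nonzero terms.*

*Proof.* Each component in $(C^+)^{\otimes l}$ of
$$\big(\operatorname{len}_l\circ\,\theta_{F(C)}-(\theta_l)_{F(C)}\big)\circ\iota^{\otimes r}$$
is natural in $C$ and satisfies the hypothesis of Lemma 1. So this difference is zero.

Take $C=H$ and apply $\mu^{\otimes s}$. Naturality with respect to $\mu$, together with $\mu\iota=\mathrm{id}$, gives
$$\theta_l(x)=\mu^{\otimes s}\operatorname{len}_l(y),\qquad\theta(x)=\mu^{\otimes s}(y),\qquad\text{where }y=\theta_{F(H)}(\iota^{\otimes r}x).$$
The element $y$ has only finitely many nonzero length components. ∎

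## 4. Proof of Theorem A

The module $Q(V)^{\otimes r}$ is a direct sum indexed by the shapes $\mathbf c$ with $r$ lists. The summand of $\mathbf c$ is the tensor product of the modules $V_n$, as $n$ runs through the entries of $\mathbf c$.

Let $V(\mathbf c)$ be the free graded module with one basis **letter** for each entry of $\mathbf c$, of degree equal to that entry. Replacing each entry by its letter gives a tensor product of $r$ words,
$$x_{\mathbf c}\in Q(V(\mathbf c))^{\otimes r}.$$
For every $V$, the summand of $\mathbf c$ is spanned by the images of $x_{\mathbf c}$ under graded maps $V(\mathbf c)\to V$.

A **monomial** is a tensor product of $s$ words in letters. The monomials that contain each letter of $\mathbf c$ exactly once correspond bijectively to the diagrams $D$ of in-shape $\mathbf c$, the $s$ words being the output lists. Write $\omega_D$ for the monomial of $D$.

Since $\iota$ is a graded coalgebra morphism and all weights lie in $W$, the operation $p_D$ has length $|D|$. Also, $\mathrm{pr}^{\otimes k}\Delta^{[k]}$ is the projection of $Q(V)$ onto $V^{\otimes k}$. Hence
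$$(\operatorname{sym}p_D)(x_{\mathbf c})=\begin{cases}\omega_D&\text{if $D$ has in-shape }\mathbf c,\\0&\text{otherwise.}\end{cases}\tag{5}$$

**Injectivity.** If $D$ has in-shape $\mathbf c$, then by (5), $\lambda_D$ is the coefficient of $\omega_D$ in $(\operatorname{sym}p_\lambda)(x_{\mathbf c})$. In case (C) with $r=s=1$, this is essentially the independence argument of [G, Theorem 1.36].

**Surjectivity.** Let $\theta$ be an operation, and put $g=\operatorname{sym}\theta$. Fix a shape $\mathbf c$ and one of its letters $v$. Consider the three substitutions
$$\psi:v\mapsto v'+v'',\qquad\psi':v\mapsto v',\qquad\psi'':v\mapsto v'',$$
where $v',v''$ are new letters and all other letters are fixed. Since $\psi x_{\mathbf c}=\psi'x_{\mathbf c}+\psi''x_{\mathbf c}$, linearity and naturality give
$$\psi g(x_{\mathbf c})=\psi'g(x_{\mathbf c})+\psi''g(x_{\mathbf c}).$$

Let $\kappa$ be the coefficient of a monomial in $g(x_{\mathbf c})$.

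- If the monomial omits $v$, the equation gives $\kappa=2\kappa$, so $\kappa=0$.
- If it contains $v$ at least twice, replace the first $v$ by $v'$ and the others by $v''$. The resulting monomial has coefficient $\kappa$ on the left and $0$ on the right, so again $\kappa=0$.

Thus only monomials containing each letter exactly once occur. We can therefore define a series $\lambda$ by
$$g(x_{\mathbf c})=\sum_{D\text{ of in-shape }\mathbf c}\lambda_D\,\omega_D.$$
By (5), the natural linear maps $\operatorname{len}_l\circ\, g$ and $\operatorname{sym}p_{\lambda,l}$ agree on every $x_{\mathbf c}$. Hence they are equal. Proposition 2, applied in each degree $\mathbf a$, shows that $\lambda$ converges and that $\theta=p_\lambda$.

In case (C), a diagram of degree $\mathbf a$ has at most $|\mathbf a|$ strands, so every series converges.

**Formula (3).** By (2), the inner sum in (3) is the coefficient of $D''$ in $p_{\lambda',l'}\circ p_{\lambda,l}$. It has finitely many nonzero terms, because $D$ and $D'$ must have the same total weight as $D''$.

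By the proof of injectivity, the coefficient of $D''$ in any operation is a linear function of its value at the single element $x=\iota^{\otimes r}x_{\mathbf c}$, where $\mathbf c$ is the in-shape of $D''$. At this element,
$$p_{\lambda'}p_\lambda(x)=\sum_{l',l}p_{\lambda',l'}\,p_{\lambda,l}(x)$$
has only finitely many nonzero terms. This proves (3). ∎

## 5. Proof of Theorem C

Fix $\mathbf a$. An out-shape $\tau$ with $l$ entries determines the weights $w(1),\dots,w(l)$, and it determines the third step in the definition of $p_D$. Let $y_\tau$ be the sum of the first two steps, with coefficients $\lambda_D$, over all $D$ of degree $\mathbf a$ and out-shape $\tau$. This is a natural map
$$y_\tau:C_{\mathbf a}\to C_{w(1)}\otimes\dots\otimes C_{w(l)},$$
defined for every coalgebra $C$. The element $p_{\lambda,l}(x)$ is obtained by multiplying the factors of each $y_\tau(x)$ as $\tau$ prescribes, and summing over the $\tau$ with $l$ entries.

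If $g_e\in C^*$ is supported in degree $w(e)$ for each $e$, then
$$(g_1\otimes\dots\otimes g_l)(y_\tau(x))=\big\langle f_{\mathbf a,\tau}(g_1,\dots,g_l),\,x\big\rangle.\tag{6}$$
On the right, the polynomial is evaluated in the convolution algebra $C^*$.

**Necessity.** Let $C$ be free with basis $c^n_{\alpha\beta}$, for $n\in W$ and $1\le\alpha,\beta\le d$, where $c^n_{\alpha\beta}$ has degree $n$. Make it a coalgebra by
$$\Delta c^n_{\alpha\beta}=\sum_{n'+n''=n}\ \sum_{\eta=1}^dc^{n'}_{\alpha\eta}\otimes c^{n''}_{\eta\beta},\qquad\epsilon(c^n_{\alpha\beta})=\delta_{n0}\delta_{\alpha\beta}.$$
Consider the $d^{2r}$ elements $x=\bigotimes_ic^{a_i}_{\alpha_i\beta_i}$. In $F(C)^{\otimes s}$, different out-shapes index different direct summands, and the component of $p_{\lambda,l}(\iota^{\otimes r}x)$ in the summand of $\tau$ is $y_\tau(x)$. So if $\lambda$ converges and $l$ is large, then $y_\tau(x)=0$ for all these $x$.

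Given matrices $X_1,\dots,X_l$, put $g_e(c^n_{\alpha\beta})=\delta_{n,w(e)}(X_e)_{\alpha\beta}$. As $x$ varies, the right side of (6) runs through the entries of $f_{\mathbf a,\tau}(X_1,\dots,X_l)$. Hence they all vanish.

**Sufficiency.** Let $H$ be projective, and let $x=x_1\otimes\dots\otimes x_r\in H_{\mathbf a}$. The convolution algebra $H^*$ acts on $H$ on the left by $g\cdot y=(\mathrm{id}\otimes g)\Delta y$. The submodule $N=\sum_iH^*\cdot x_i$ is stable under this action and contains every $x_i$.

Write each $\Delta x_i$ as a finite sum of pure tensors. Then $N$ lies in the span of the finitely many left factors. Since $H$ is a summand of a free module, there are $d$ and linear maps $A:H\to\mathbf k^d$ and $B:\mathbf k^d\to H$ with $BA=\mathrm{id}$ on $N$.

Define $\rho(g)\in M_d(\mathbf k)$ by $\rho(g)z=A(g\cdot Bz)$. Define linear forms on $M_d(\mathbf k)$ by $\xi_i(X)=\epsilon(BXAx_i)$. For $y\in N$ we have $\rho(g)Ay=A(g\cdot y)$. By induction, for all $k\ge0$ and all $g_1,\dots,g_k\in H^*$,
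$$\xi_i\big(\rho(g_1)\cdots\rho(g_k)\big)=\epsilon\big((g_1\cdots g_k)\cdot x_i\big)=(g_1\cdots g_k)(x_i).$$
So the right side of (6), for $C=H$, equals
$$(\xi_1\otimes\dots\otimes\xi_r)\,f_{\mathbf a,\tau}\big(\rho(g_1),\dots,\rho(g_l)\big).$$
By hypothesis this is zero once $l$ exceeds a bound depending only on $\mathbf a$ and $d$. Tensor products of linear forms separate the elements of a tensor product of projective modules. Hence $y_\tau(x)=0$, and so $p_{\lambda,l}(x)=0$, for all large $l$. ∎

## 6. Proof of Theorem D

Fix $l$, and put $g=\operatorname{len}_l\circ\operatorname{sym}\theta$. The map $x\mapsto p_D(x^{\otimes k})$ has length $|D|$, and its symbol is $y\mapsto(\operatorname{sym}p_D)(y^{\otimes k})$. By Proposition 2, it suffices to write $g$ as a finite linear combination of such symbols with $|D|=l$.

Let $M$ be a finite family of shapes of degree $\mathbf a$, with repetitions allowed. Give each member $m\in M$ its own set of letters, called a **packet**, and let $x_m$ be its tensor as in §4. Put $x_M=\sum_{m\in M}x_m$.

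Packets are nonempty because $|\mathbf a|>0$, so a scalar can be absorbed into the image of a letter. Every element of every $Q(V)_{\mathbf a}$ is therefore the image of some $x_M$ under a linear substitution of the letters. Hence the values $g(x_M)$ determine $g$.

*Step 1: monomials use whole packets.* Setting one letter $v$ of the packet $m$ to zero sends $x_M$ to $x_{M\setminus m}$. By naturality, the part of $g(x_M)$ that omits $v$ equals $g(x_{M\setminus m})$. This involves no letter of $m$. So a monomial occurring in $g(x_M)$ contains either all or none of the letters of each packet, and its coefficient is unchanged when unused packets are removed.

*Step 2: removing monomials without repetitions.* Call a monomial **plain** if it has no repeated letter. By Step 1, a plain monomial occurring in $g(x_M)$ consists of some number $k\le l$ of whole packets. By Step 1 and naturality, its coefficient depends only on its **pattern**, meaning its class under shape-preserving renamings of packets. There are finitely many patterns of length $l$.

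For each pattern, choose a representative and number its packets. This gives a diagram $D$ of arity $(kr,s)$. By (5), $(\operatorname{sym}p_D)(x_M^{\otimes k})$ is a sum of monomials, one for each shape-preserving map $\{1,\dots,k\}\to M$. The plain monomials among them come from the injective maps. They are the monomials of the given pattern, each occurring once, because the monomial determines the map.

After subtracting a finite linear combination of these symbols, we may therefore assume that no $g(x_M)$ contains a plain monomial.

*Step 3: the remainder is zero.* Suppose not. Among all monomials occurring in any $g(x_M)$, choose one, $\omega$, with the largest number of distinct letters. This number is at most $l$. The monomial $\omega$ repeats some letter $v$, belonging to a packet $m$.

Form $M'$ by replacing $m$ with two packets of the same shape, and let $v',v''$ be their copies of $v$. Let $\psi'$ keep $v'$ and $v''$, and send both copies of every other letter of $m$ back to that letter. Let $\psi$ be the substitution $v\mapsto v'+v''$. Both substitutions fix all remaining letters. Then $\psi x_M=\psi'x_{M'}$, so
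$$\psi g(x_M)=\psi'g(x_{M'}).$$

Obtain $\omega'$ from $\omega$ by replacing the first $v$ with $v'$ and the others with $v''$. Its coefficient on the left is the coefficient of $\omega$, which is nonzero. So some monomial occurring in $g(x_{M'})$ is sent to $\omega'$ by $\psi'$. Since $\psi'$ sends letters to letters, that monomial has at least as many distinct letters as $\omega'$, hence more than $\omega$. This is a contradiction, and the first assertion follows.

Finally, $p_D(x^{\otimes k})$ has total degree $k|\mathbf a|$. Projecting the expansion onto total degree $|\mathbf a|$ leaves only the terms with $k=1$, which are linear. ∎

## 7. Proof of Theorem E

### 7.1 The Janus monoid

We use the Janus monoid of Aguiar and Mahajan [AM, §1.9.3]. For ordered set partitions $A,B$ of $\{1,\dots,n\}$, let $AB$ be the list of nonempty intersections $A_i\cap B_j$ in lexicographic order. This product is associative, and $AB=A$ whenever every block of $A$ lies in a block of $B$.

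A **biface** is a pair $(A,A')$ of orderings of the same set partition, which is called its **support**. Bifaces form a monoid $J$ under
$$(A,A')(B,B')=(AB,\,B'A').$$
The diagram of $(A,A')$ has the blocks as strands, their sizes as weights, output list $A$, and input list $A'$. Let $\Phi(p_D)\in\mathbf k[J]$ be the sum of all bifaces with diagram $D$. By Corollary B, this defines an injective linear map $\Phi:\mathcal N_n\to\mathbf k[J]$.

The map $\Phi$ is multiplicative, as observed in [G, §2.4]. To see this, fix a biface $z''$. Consider the pairs $(z',z)$ with diagrams $(D',D)$ and product $z''$. Taking the sizes of block intersections gives a bijection from these pairs to the tables $\gamma$ for which $D'\circ_\gamma D$ is the diagram of $z''$. The inverse labels the nonzero cells by the blocks of $z''$ and takes unions along rows and columns. Now apply (2).

If $D$ has $m_i$ strands of weight $i$, then each set partition with these block sizes supports exactly $\prod_im_i!$ bifaces with diagram $D$. Hence $\Phi(\mathcal R_n)$ lies in the span of the differences $z-\tilde z$ of bifaces with equal support.

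### 7.2 Upper bounds

Nilpotence of this span is a general fact about idempotent semigroups [Br, Appendix B]. We need an explicit exponent. Consider a product
$$(z_1-\tilde z_1)\cdots(z_m-\tilde z_m),\tag{7}$$
where $z_t$ and $\tilde z_t$ have support $P_t$. Call $t$ **left-active** if the common refinement of $P_1,\dots,P_t$ is strictly finer than that of $P_1,\dots,P_{t-1}$. The common refinement of no partitions has one block. Define **right-active** in the same way, reading from the right.

Expand (7) into $2^m$ signed bifaces. If $t$ is not left-active, the choice between $z_t$ and $\tilde z_t$ does not affect first components. If $t$ is not right-active, it does not affect second components. So (7) vanishes if some index is neither.

At most $n-1$ indices are active on each side. Thus (7) vanishes for $m=2n-1$. This proves part 1 and the first bound in part 2.

For $n=i+j$, we have
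$$\Phi(p_i\star p_j-p_j\star p_i)=\sum_{|S|=i}(z_S-\tilde z_S).$$
Here both components of $z_S$ are $(S,S^c)$, and both components of $\tilde z_S$ are $(S^c,S)$.

Suppose that a product of these differences has $n-1$ left-active indices. Then each of them splits exactly one block in two, and the final blocks are singletons. At each such step, $S$ is a union of old blocks and one part of the split block. By induction, all block sizes are divisible by $\gcd(i,j)$. Hence $\gcd(i,j)=1$.

So if $\gcd(i,j)>1$, at most $n-2$ indices are active on each side, and every product of $2n-3$ factors vanishes. This proves part 2.

### 7.3 Sharpness

Let $i=1$ and $n\ge3$. The $(2n-2)$-th power of $\sum_a(z_{\{a\}}-\tilde z_{\{a\}})$ is a sum of products (7), indexed by the words of length $2n-2$ in the letters $1,\dots,n$. The product of a word vanishes unless it has $n-1$ left-active and $n-1$ right-active positions, all distinct. Call such a word **admissible**.

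For an admissible word, let $u_1,\dots,u_{n-1}$ be the letters at the left-active positions, from left to right. These positions are the first occurrences of the first $n-1$ distinct letters. Let $u_n$ be the remaining letter. Define $v_1,\dots,v_n$ in the same way from the right.

Identify an ordered partition into singletons with a word. The choices at the left-active positions determine the first component, and the choices at the right-active positions determine the second. So the product (7) equals $L(u)\otimes L(v)$, where
$$L(u)=[u_1,[u_2,\dots,[u_{n-1},u_n]\dots]].$$

Let $\chi(u)$ be the sum of the coefficients in $L(u)$ of the words ending in the letter $n$. The coefficients of a commutator sum to zero, so only the innermost bracket contributes:
$$\chi(u)=\begin{cases}1&\text{if }u_n=n,\\-1&\text{if }u_{n-1}=n,\\0&\text{otherwise.}\end{cases}$$
It suffices to show that the sum of $\chi(u)\chi(v)$ over all admissible words is a positive integer. There are two kinds of admissible words.

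*Every left-active position precedes every right-active position.* These are the words $u_1\cdots u_{n-1}v_{n-1}\cdots v_1$, for arbitrary permutations $u,v$. Their total contribution is $(\sum_u\chi(u))^2=0$.

*The first right-active position $t'$ precedes the last left-active position $t$.* The letters $u_{n-1},u_n$ do not occur before $t$, and the letters $v_{n-1},v_n$ do not occur after $t'$. If $\chi(u)\chi(v)\neq0$, then the letter $n$ occurs neither before $t$ nor after $t'$, so it does not occur at all. Then $u_n=v_n=n$, and the word contributes $+1$.

The word $1,1,2,2,\dots,n-1,n-1$ is of the second kind, since $n\ge3$, and it contributes $+1$. So the sum is positive. In characteristic $0$ this gives
$$(p_1\star p_{n-1}-p_{n-1}\star p_1)^{2n-2}\ne0,$$
and therefore $k(1,n-1)=2n-1$.

It remains to identify the radical over a field of characteristic $0$. Let $\Pi_n$ be the monoid of set partitions under common refinement. Composing $\Phi$ with the support map gives an algebra morphism $\mathcal N_n\to\mathbf k[\Pi_n]$. It sends $p_D$ to $\prod_im_i!$ times the sum of the partitions whose block sizes are the weights of $D$. Its kernel is therefore $\mathcal R_n$.

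The algebra $\mathbf k[\Pi_n]$ is commutative and spanned by idempotents, so it and its subalgebras are semisimple. Thus $\mathcal R_n$ is a nilpotent ideal with semisimple quotient, and so it is the radical. We have shown that $\mathcal R_n^{2n-2}\ne0=\mathcal R_n^{2n-1}$. ∎
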